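\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\hE}{\widehat{\mathbb E}}
\newcommand{\hP}{\widehat{\mathbb P}}
\newcommand{\tE}{\widetilde{\mathbb E}}
\newcommand{\tP}{\widetilde{\mathbb P}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Phibar}{\overline\Phi}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}\enspace}

\title{A sharp reflection principle for the self-normalized maximum of partial sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

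\begin{abstract}
Let $X_1,\ldots,X_n$ be independent centered random variables with sum $S_n$ and maximal partial sum $M_n$, and let $V_n^2=\sum X_i^2$. For i.i.d.\ variables with variance $\sigma^2$, we prove that
\[
 \Bigl|\PP(S_n\ge xV_n\mid M_n\ge xV_n)-\frac12\Bigr|
 \le C\,\E\Bigl[\frac{X_1^2}{\sigma^2}\min\Bigl\{\frac{(1+x)|X_1|}{\sigma\sqrt n},1\Bigr\}\Bigr]
\]
for all $n$ and all $x\ge0$ for which the condition has positive probability. This error is smaller by the factor $(1+x)^2$ than the error in the normal approximation of \citet{LSSX}. It tends to zero for $x=o(\sqrt n)$, whereas the normal approximation stops at $o(n^{1/6})$. The rate and the range are optimal. For non-identically distributed variables, we show that the normal approximation with the Jing--Shao--Wang error $R_n(x)$ fails. The optimal substitute is $R_n(x)^{2/3}$ for $x\ge1$ and $R_n(x)^{1/3}$ near zero.
\end{abstract}

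\noindent\textbf{Keywords:} Cram\'er-type moderate deviations; self-normalized maximum; reflection principle; Lindley recursion.

\section{Introduction}
Let $X_1,\ldots,X_n$ be independent real random variables with $\E X_i=0$, and set
\[
 S_k=\sum_{i=1}^kX_i,\qquad M_n=\max_{1\le k\le n}S_k,\qquad V_n^2=\sum_{i=1}^nX_i^2 .
\]
Let $\Phibar$ be the standard normal tail. The maximum of a Brownian motion exceeds a positive level exactly twice as often as its endpoint does. We determine how accurately, and how far into the tail, the same holds for $M_n/V_n$ and $S_n/V_n$.

When $0<\E X_i^2<\infty$, put $B_k^2=\sum_{i\le k}\E X_i^2$, $\xi_i=(1+x)X_i/B_n$ and
\[
 R_n(x)=\sum_{i=1}^n\E[\xi_i^2\min\{|\xi_i|,1\}],\qquad
 \lambda_n(x)=\frac{R_n(x)}{(1+x)^2}.
\]
For the sum, \citet[Theorem~2.1]{JSW} proved that
\begin{equation}\label{jsw}
 \PP(S_n\ge xV_n)=\Phibar(x)\,e^{O(R_n(x))}
 \quad\text{if } x\ge0,\ \ x^2\max_i\E X_i^2\le B_n^2,\ \ \lambda_n(x)\le c.
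\end{equation}
\citet{SZ} gave another proof, and \citet{Wang} found the skewness correction.

For the maximum, \citet{HSW} showed that $\PP(M_n\ge xV_n)/\Phibar(x)\to2$ for $x=o(n^{1/6})$ and i.i.d.\ variables with four moments. \citet{LSW} lowered this to three moments. They also treated non-identically distributed variables, under an extra regularity condition on the last summands. The best quantitative result is that of \citet[Theorem~2.1]{LSSX}, which settled a conjecture of \citet{Shao}. For i.i.d.\ variables with $\beta_{n,p}=n\E|X_1|^p/B_n^p<\infty$, $2<p\le3$, it states that
\begin{equation}\label{lssx}
 \left|\frac{\PP(M_n\ge xV_n)}{\Phibar(x)}-2\right|\le CR_n(x),\qquad 0\le x\le\beta_{n,p}^{-1/p}.
\end{equation}
Those authors also show that $R_n(x)$ is the right order in \eqref{lssx}. Two questions remain. What happens beyond the range of the normal approximation? What is the correct bound when the distributions differ?

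For the first question, we replace $\Phibar(x)$ by the tail of the sum. The relative error then drops from $R_n(x)$ to $\lambda_n(x)$, and the restrictions on $x$ and on the $p$th moment disappear (Theorem~\ref{thm:iid}). So for large $x$, almost all of the error in \eqref{lssx} is inherited from the sum. In particular, \eqref{jsw} holds for the maximum of i.i.d.\ variables throughout $\lambda_n(x)\le c$, a range of order $\sqrt n$.

For the second question, we prove a weighted bound that needs only first moments (Theorem~\ref{thm:gen}). It gives the limit $2$ whenever $R_n(x)\to0$, without the extra condition of \citet{LSW}. It also gives the optimal rate, which is not $R_n(x)$ (Theorems~\ref{thm:ind} and~\ref{thm:sharp}). Weights of a similar kind occur in the Berry--Esseen bound of \citet{Arak} for $M_n/B_n$, and the obstruction near zero goes back to \citet{AN}.

The new argument concerns $x\ge1$. For $0\le x\le1$, where $\lambda_n$ and $R_n$ are comparable, we only deduce our statements by truncation from \eqref{lssx} and from Arak's bound.

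The proof interpolates between $\PP(M_n\ge xV_n)$ and $2\PP(S_n\ge xV_n)$ by reflecting the maximum of the walk after a moving time $k$. Telescoping along the recursion of \citet{Lindley} was used for this problem by \citet{LSSX}, who compare $M_n$ with $|S_n|$. Our interpolation leaves the law of the first $k$ steps untouched. It therefore needs only upper bounds on derivatives, and the classical Berry--Esseen inequality replaces their Fourier analysis. The exponential tilt and the linearization of $V_n$ follow \citet{JSW} and \citet{SZ}.

\textbf{Notation} The letters $C,c$ and the constants in $O(\cdot)$ are absolute and may vary from line to line. Intervals of indices are integer intervals. A subscript that is an index set denotes summation, as in $X_I=\sum_{i\in I}X_i$.

\textbf{Organization} The results are stated in Section~\ref{sec:results} and proved in Section~\ref{sec:proofs}. The proof rests on three propositions, established in Sections~\ref{sec:exc}--\ref{sec:block}.

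\section{Main results}\label{sec:results}

\begin{theorem}\label{thm:iid}
Let $X_1,\ldots,X_n$ be i.i.d.\ with mean zero and variance $\sigma^2\in(0,\infty)$. For every $x\ge0$,
\begin{equation}\label{main}
 \bigl|\PP(M_n\ge xV_n)-2\PP(S_n\ge xV_n)\bigr|\le C\lambda_n(x)\,\PP(M_n\ge xV_n).
\end{equation}
\end{theorem}

Here $\lambda_n(x)\le(1+x)\E|X_1|^3/(\sigma^3\sqrt n)$. With only two moments, $\lambda_n(x_n)\to0$ whenever $x_n=o(\sqrt n)$, by dominated convergence. For $x\ge1$, the theorem is a special case of the next one, in which $b$ plays the role of $x/B_n$.

\begin{theorem}\label{thm:gen}
There is an absolute constant $c_0>0$ with the following property. Let $X_1,\ldots,X_n$ be independent with mean zero. For $x\ge1$ and $b>0$, put
\[
 v_i=\E\min\{|bX_i|^2,1\},\qquad \delta_i=\E\min\{|bX_i|^3,|bX_i|\},\qquad T_i=v_{[i,n]} .
\]
Suppose that
\begin{equation}\label{hyp}
 |T_1-x^2|\le c_0x^2,\qquad \delta_i\le1,\qquad \delta_{[i,n]}\le c_0(1+T_i)\qquad(1\le i\le n).
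\end{equation}
Then, for every $0<\eps\le1$,
\begin{equation}\label{gen}
 \left|\frac{\PP(M_n\ge xV_n)}{\PP(S_n\ge xV_n)}-2\right|
 \le C\left\{\eps+\sum_{i=1}^n\delta_i\left(\frac1{x^2}+\frac{e^{-T_i/5}}{\sqrt{\eps+T_i}}\right)\right\}.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:ind}
Let $X_1,\ldots,X_n$ be independent with mean zero and finite positive variances. If $R_n(x)\le c$, then
\[
 \left|\frac{\PP(M_n\ge xV_n)}{\Phibar(x)}-2\right|\le
 \begin{cases}CR_n(x)^{2/3},&x\ge1,\\ CR_n(x)^{1/3},&0\le x<1.\end{cases}
\]
\end{theorem}

\begin{theorem}\label{thm:sharp}
\textup{(i)} Let the $X_i$ be independent Rademacher variables, and let $x=k/\sqrt n$, where $1\le k\le n$ and $n-k$ is even. Then the left side of \eqref{main} is at least $\{x/(2\sqrt n)\}\PP(M_n\ge xV_n)$.

\textup{(ii)} For each $x\ge1$, there are independent symmetric variables with $R_n(x)$ arbitrarily small and
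\[
 2-\PP(M_n\ge xV_n)/\Phibar(x)\ge cR_n(x)^{2/3}.
\]
The same holds at $x=0$ with the exponent $1/3$.
\end{theorem}

Thus the rate $(1+x)/\sqrt n$, the range $o(\sqrt n)$ and both exponents are optimal. We record two consequences for i.i.d.\ variables.

\begin{corollary}[Cram\'er-type bound]\label{cor:cramer}
In the setting of Theorem~\ref{thm:iid}, if $\lambda_n(x)\le c$, then
\[
 \PP(M_n\ge xV_n)=2\PP(S_n\ge xV_n)\{1+O(\lambda_n(x))\}=2\Phibar(x)e^{O(R_n(x))}.
\]
\end{corollary}

This contains \eqref{lssx}. Indeed, for $x\ge1$ in that range, $R_n(x)\le\beta_{n,p}(1+x)^p\le8$, and if $\lambda_n(x)>c$, then $x$ is bounded and \eqref{lssx} is trivial. The first equality also transfers refined expansions for the sum, such as that of \citet{Wang}, to the maximum.

\begin{corollary}[Infinite variance]\label{cor:dan}
Let $X_1,X_2,\ldots$ be i.i.d., centered, nondegenerate and in the domain of attraction of the normal law. If $x_n=o(\sqrt n)$, then $\PP(M_n\ge xV_n)/\PP(S_n\ge xV_n)\to2$ uniformly for $0\le x\le x_n$.
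\end{corollary}

\section{Proofs of the main theorems}\label{sec:proofs}

We use two standard tools. The Berry--Esseen inequality bounds the Kolmogorov distance between a sum $\sum Z_i$ of independent variables and the normal law with the same mean and variance $\tau^2$ by $C\tau^{-3}\sum\E|Z_i|^3$. The maximal inequality for nonnegative supermartingales gives, for independent $u_i\ge0$ and $t>0$,
\begin{equation}\label{ville}
 \PP\Bigl(\max_{k\ge0}\prod_{i\le k}u_i\ge t\Bigr)\le t^{-1}\prod_i\max\{1,\E u_i\}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:gen}}
By scaling, take $b=1$. Put $\bar X_i=\min\{|X_i|,1\}$, $T_{n+1}=0$, $\Delta=\delta_{[1,n]}$ and $\lambda=\Delta/x^2$. Jensen's inequality and \eqref{hyp} give
\begin{equation}\label{basic}
 v_i^{3/2}\le\E\bar X_i^3\le\delta_i,\qquad \E|X_i|\le2\delta_i^{1/3},\qquad 0<\lambda\le3c_0 .
\end{equation}
Let $\eta=10^{-5}$. A small constant $c_1$ and a large integer $j_0$ are fixed, in this order, in Section~\ref{sec:block}. The constant $c_0$ is chosen last, and $C,c$ never depend on it.

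\step{Step 1: change of measure.}
For $\alpha,\kappa\in[0.98,1.02]$ and $h=c_1x^2$, define
\[
 Q_i=\tfrac\kappa2X_i^2+|X_i|\ind_{\{|X_i|>h\}},\qquad L_i=X_i-Q_i,\qquad Q=Q_{[1,n]},\qquad L=L_{[1,n]} .
\]
The second term of $Q_i$ ensures that $|X_i|-Q_i\le h$. For $s\ge0$, put $\theta=\alpha+s$ and $\varphi_I(\theta)=\E e^{\theta L_I}$. We write $\Gamma$ for any factor of the form
\[
 C\{(1+s)e^{sh}\}^d ,
\]
where $d$ is a numerical exponent. Like $C$, it may vary from line to line. Only finitely many $d$ occur, and none depends on $c_1$. For $s=0$, $\Gamma$ is a constant.

\begin{lemma}\label{lem:mom}
Suppose $s\Delta^{1/3}\le1$. Then $c\le\E e^{-\alpha Q_i}\le e^{-v_i/3}$ and
\[
 c\le\varphi_i(\theta)=1+\tfrac12\theta(\theta-\kappa)v_i+O(\Gamma\delta_i).
\]
\textup{(a)} Under the law with density proportional to $e^{\theta L_i}$,
\[
 \hE X_i=\theta v_i+O(\Gamma\delta_i),\qquad \widehat{\operatorname{Var}}\,L_i=v_i+O(\Gamma\delta_i),\qquad \hE|L_i|^3\le\Gamma\delta_i .
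\]
\textup{(b)} Under the law with density proportional to $e^{-\alpha Q_i}$, $\hE e^{5(\theta X_i-sQ_i)}\le1+\Gamma(v_i+\delta_i)$.

\noindent\textup{(c)} Under either law, $\hE Q_i=\kappa v_i/2+O(\Gamma\delta_i)$ and $\hE[Q_i^2e^{\alpha|X_i|+Q_i/2}]\le\Gamma\delta_i$.
\end{lemma}
\begin{proof}
We have $1-e^{-\alpha Q_i}\ge\bar X_i^2/3$, which gives the upper bound for $\E e^{-\alpha Q_i}$. By \eqref{basic}, $|X_i|\le4\delta_i^{1/3}$ with probability at least $1/2$. On this event $\theta|L_i|+Q_i\le C$, which gives both lower bounds.

For the remaining claims, split each unnormalized expectation at $|X_i|=1$. On $\{|X_i|>1\}$, every integrand is at most $\Gamma$ in absolute value, because $e^{s(|X_i|-Q_i)}\le e^{sh}$ and $Q_i\ge0.49X_i^2$. This part contributes $O(\Gamma\delta_i)$. On $\{|X_i|\le1\}$, we have $Q_i=\kappa X_i^2/2+O(|X_i|^3)$. Expand the integrands to second order in $X_i$, with remainder $O(\Gamma|X_i|^3)$, and use
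\[
 \E[X_i;|X_i|\le1]=O(\delta_i),\qquad \E[X_i^2;|X_i|\le1]=v_i+O(\delta_i).
\]
Finally, divide by the normalizing constant and use $(v_i+\delta_i)^2\le4\delta_i$.
\end{proof}

Let $\tP$ have density proportional to $e^{\alpha L}$. By Lemma~\ref{lem:mom} with $s=0$,
\[
 \frac{\tE S_n}{x^2}-\frac1\kappa=\alpha-\frac1\kappa+O(c_0),\qquad
 \frac{2\kappa\tE Q}{x^2}-1=\kappa^2-1+O(c_0).
\]
Both left sides are continuous in $(\alpha,\kappa)$. The Poincar\'e--Miranda theorem gives a common zero in $[0.98,1.02]\times[0.99,1.01]$. Fix this pair. Then $\alpha,\kappa=1+O(c_0)$ and
\[
 \tE Q=\tE L=a:=x^2/(2\kappa).
\]
Put $A=e^{-\alpha a}\varphi_{[1,n]}(\alpha)$. Since $|\log\varphi_i(\alpha)|\le C(c_0v_i+\delta_i)$, condition \eqref{hyp} gives
\begin{equation}\label{norm}
 |\log\varphi_{(k,n]}(\alpha)|\le Cc_0(1+T_{k+1}),\qquad A=\exp\{-x^2/2+O(c_0x^2)\}.
\end{equation}
Under $\tP$, the variance of $L$ is comparable to $x^2$, and its Berry--Esseen error is at most $C\lambda/x$. Hence
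\begin{equation}\label{lower}
 \PP(L\ge a)\ge Ae^{-\alpha}\,\tP(a\le L\le a+1)\ge cA/x .
\end{equation}

\step{Step 2: modification of the threshold.}
Define
\[
 N=\min\{(\sqrt Q-\sqrt a)^2,\eta x^2\},\qquad \ell=a+Q-N .
\]
Then $\ell\ge2\sqrt{aQ}\ge xV_n$ and $x^2/3\le\ell\le a+Q$. In particular, $\PP(S_n\ge xV_n)\ge cA/x$ by \eqref{lower}.

\begin{proposition}\label{prop:exc}
We have $\PP(M_n\ge xV_n,\ \ell\ne xV_n)\le C\lambda A/x$.
\end{proposition}
The proof is in Section~\ref{sec:exc}. Since $S_n\le M_n$, it now suffices to bound $|\PP(M_n\ge\ell)-2\PP(S_n\ge\ell)|$ by $A/x$ times the right side of \eqref{gen}.

\step{Step 3: interpolation by reflection.}
Let $W_k=\max_{k\le i\le n}(S_i-S_k)$ and $U_k=(W_k+X_k)^-$. Then $W_n=0$ and $W_{k-1}=(W_k+X_k)^+$. Define
\[
 p_k=\PP(S_k+W_k\ge\ell)+\PP(S_k-W_k\ge\ell),\qquad 0\le k\le n .
\]
Because $\ell>0$, we have $p_0=\PP(M_n\ge\ell)$ and $p_n=2\PP(S_n\ge\ell)$. The increments of $p_k$ will involve the squares $U_i^2$. Put
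\[
 \Theta_k=\eps+\sum_{i>k}\frac{\delta_i}{\sqrt{\min\{\eps+T_i,1\}}}.
\]

\begin{proposition}\label{prop:reg}
For $0\le k\le m\le n$,
\[
 \E\Bigl[e^{-\alpha Q_{(m,n]}}\sum_{i>k}\min\{U_i^2,1\}\Bigr]\le Ce^{-T_{m+1}/3}\,\Theta_k .
\]
\end{proposition}
The proof is in Section~\ref{sec:reg}.

We compare the $p_k$ along blocks. Let $J$ be the integer with $2^{-J}\le\lambda^{1/4}<2^{1-J}$. For small $c_0$ we have $J>j_0$ and, by \eqref{basic},
\begin{equation}\label{maxv}
 \max_iv_i\le\lambda^{2/3}x^2\le2^{-J}x^2/100 .
\end{equation}
For $j_0\le j\le J$, let $k_j$ be the largest $k$ with $v_{[1,k]}\le2^{-j}x^2$. The \emph{early blocks} are $(k_j,k_{j-1}]$ for $j_0<j\le J$. The \emph{late blocks} are consecutive intervals $K$ that partition $(k_{j_0},n]$, with $v_K\le2$ for all of them and $v_K\ge1$ for all but the last.

\begin{proposition}\label{prop:block}
\textup{(i)} For a late block $(k,m]$, $|p_k-p_m|\le CAx^{-1}e^{-T_{k+1}/4}(\Theta_k+\lambda)$.

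\textup{(ii)} For $j_0<j\le J$, $|p_{k_j}-p_{k_{j-1}}|\le CAe^{-x^2/4-j}\,\Theta_0$.

\textup{(iii)} $|p_0-p_{k_J}|\le CAe^{-x^2/4}\lambda$.
\end{proposition}
The proof is in Section~\ref{sec:block}.

\step{Step 4: summation.}
The values $T_{k+1}$ for distinct late blocks are at least one apart, and $i>k$ implies $T_{k+1}\ge T_i$. So the late blocks contribute at most
\[
 \frac{CA}x\Bigl\{\eps+\lambda+\sum_i\frac{\delta_ie^{-T_i/4}}{\sqrt{\min\{\eps+T_i,1\}}}\Bigr\}.
\]
The remaining terms contribute at most $CAe^{-x^2/4}\Theta_0$, where
\[
 \Theta_0\le\eps+\lambda x^2+C\sum_{i:\,T_i\le1}\frac{\delta_i}{\sqrt{\eps+T_i}} .
\]
Both contributions are at most $A/x$ times the right side of \eqref{gen}. This proves the theorem.\qed

\subsection{Proofs of Theorems~\ref{thm:iid} and~\ref{thm:ind} and of the corollaries}

For i.i.d.\ variables, $\sum_iv_1e^{-T_i/5}T_i^{-1/2}\le\int_0^\infty e^{-t/5}t^{-1/2}\,dt$. Letting $\eps\downarrow0$ in \eqref{gen} therefore gives, for $x\ge1$,
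\begin{equation}\label{iidform}
 \left|\frac{\PP(M_n\ge xV_n)}{\PP(S_n\ge xV_n)}-2\right|\le C\frac{\delta_1}{v_1}
 \quad\text{if }|nv_1-x^2|\le c_0x^2\text{ and }\delta_1\le c_0v_1 .
\end{equation}

For $x\le1$ we use the following truncation. Normalize $B_n=1$, and suppose that $R_n(0)$ is small. Put $\mu_i=\E[X_i;|X_i|>1]$. Independently for each $i$, let $X_i'=\operatorname{sgn}\mu_i$ with probability $|\mu_i|/(1+|\mu_i|)$, and let $X_i'=X_i\ind_{\{|X_i|\le1\}}$ otherwise. Then $\E X_i'=0$. Each of $\PP(X_i'\ne X_i)$, $\E|X_i'|^3$ and $|\E X_i'^2-\E X_i^2|$ is at most $2\E[X_i^2\min\{|X_i|,1\}]$. After rescaling, and at a cost of $2R_n(0)$ in probability, we may thus assume
\begin{equation}\label{trunc}
 B_n=1,\qquad |X_i|\le2,\qquad \beta:=\sum_i\E|X_i|^3\le CR_n(0)\le1,
\end{equation}
where $R_n(0)$ refers to the original variables.

\begin{proof}[Proof of Theorem~\ref{thm:iid}]
The left side of \eqref{main} is at most $\PP(M_n\ge xV_n)$, so we may assume that $\lambda_n(x)$ is small. For $x\ge1$, take $b=x/(\sigma\sqrt n)$. Then
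\begin{equation}\label{conv}
 \delta_1\le\lambda_n(x)x^2/n,\qquad 0\le x^2/n-v_1\le\lambda_n(x)x^2/n .
\end{equation}
Hence $\delta_1\le2\lambda_n(x)v_1$, and \eqref{iidform} applies. For $x<1$, apply \eqref{lssx} with $p=3$ to the variables in \eqref{trunc}, and \eqref{jsw} to the original ones. Both $\PP(M_n\ge xV_n)$ and $2\PP(S_n\ge xV_n)$ equal $2\Phibar(x)+O(\lambda_n(x))$, and $\Phibar(x)\ge\Phibar(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ind}]
Write $R=R_n(x)$. For $x\ge1$, take $b=x/B_n$. Then $\delta_{[1,n]}\le R$ and $|T_1-x^2|\le R$, so \eqref{hyp} holds. With $\eps=R^{2/3}$, the right side of \eqref{gen} is at most $CR^{2/3}$. Since $\E\xi_i^2\le R^{2/3}+R\le1$, we can apply \eqref{jsw} to conclude.

For $x<1$, assume \eqref{trunc} and put $\gamma_k=\E|X_k|^3$. The main theorem of \citet{Arak}, with its factors that are at most one omitted, states that for $y>0$,
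\[
 |\PP(M_n\ge y)-2\Phibar(y)|\le C\sum_{k=1}^n\frac{\gamma_k}{(B_k^2+y^2)(1-B_{k-1}^2)^{1/2}} .
\]
The terms with $B_k^2\le1/2$ sum to at most $C\beta/y^2$. Since $1-B_{k-1}^2\ge\gamma_{[k,n]}/2$, the others sum to at most $C\sqrt\beta$. So the left side is at most $C\beta^{1/3}$ for $y\ge\beta^{1/3}$, and by monotonicity for all $y\ge0$. Also, $\PP(|V_n^2-1|>\beta^{1/3})\le2\beta^{1/3}$ by Chebyshev's inequality. Therefore $|\PP(M_n\ge xV_n)-2\Phibar(x)|\le C\beta^{1/3}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cramer}]
Combine \eqref{main} with \eqref{jsw}. The latter requires $x^2\le n$. For $x\ge1$ this follows from \eqref{conv}, since $v_1^{3/2}\le\delta_1\le2\lambda_n(x)v_1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dan}]
For $x\le1$, use the invariance principle of \citet{CSW}: under these assumptions, $S_{\lfloor nt\rfloor}/V_n$ converges weakly to Brownian motion. For $1\le x\le x_n$, choose $b$ so that $nv_1=x^2$. Then $b\to0$ uniformly in $x$. The function $\E[X_1^2;|X_1|\le z]$ is slowly varying, so Karamata's theorem gives $\delta_1/v_1\to0$ as $b\to0$. Apply \eqref{iidform}.
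\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}
(i) Here $V_n=\sqrt n$, and reflection gives $\PP(M_n\ge k)=2\PP(S_n\ge k)-\PP(S_n=k)$. Above $k$, the ratio of successive atoms of $S_n$ is at most $(n-k)/(n+k)$. Hence
\[
 \PP(S_n=k)\ge\frac kn\PP(S_n\ge k)\ge\frac k{2n}\PP(M_n\ge k).
\]

(ii) Let $\gamma=u/x$ with $u>0$ small, and put $\sigma_0^2=1-\gamma^2$. Take $X_i=\pm\sigma_0/\sqrt{n-1}$ for $i<n$ and $X_n=\pm\gamma$, with independent fair signs. Then $V_n=B_n=1$. As $n\to\infty$, we have $R_n(x)\to(1+x)^3\gamma^3\le8u^3$. A first crossing at time $n$ requires $X_n=\gamma$. So Donsker's theorem and Brownian reflection give
\begin{align*}
 \lim_n\PP(M_n\ge x)
 &=2\Phibar\Bigl(\frac x{\sigma_0}\Bigr)+\frac12\Bigl\{\Phibar\Bigl(\frac{x-\gamma}{\sigma_0}\Bigr)-2\Phibar\Bigl(\frac x{\sigma_0}\Bigr)+\Phibar\Bigl(\frac{x+\gamma}{\sigma_0}\Bigr)\Bigr\}\\
 &=\Phibar(x/\sigma_0)+\lim_n\PP(S_n\ge x).
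\end{align*}
The function $e^{y^2/2}\Phibar(y)$ decreases, so $\Phibar(x/\sigma_0)\le e^{-u^2/2}\Phibar(x)$. By \eqref{jsw}, the limit is at most $(1+e^{-u^2/2}+Cu^3)\Phibar(x)\le(2-u^2/4)\Phibar(x)$. This proves the claim for $x\ge1$.

For $x=0$, take any small $\gamma$ and put the variable $\pm\gamma$ first. Then $R_n(0)\to\gamma^3$, while $\PP(M_n<0)\to\frac12-\Phibar(\gamma/\sigma_0)\ge c\gamma$.\qed

\section{Proof of Proposition~\ref{prop:exc}}\label{sec:exc}
Let $\mathcal G=\{|V_n^2-x^2|\le\eta x^2\}$. On $\mathcal G\cap\{\max_i|X_i|\le h\}$, we have $Q=\kappa V_n^2/2$ and $(\sqrt Q-\sqrt a)^2=(\kappa V_n-x)^2/(2\kappa)\le\eta x^2$. Hence $\ell=xV_n$ there. The event $\mathcal G\cap\{\max_i|X_i|>h\}$ is empty unless $x\le2/c_1$. In that case its probability is at most $C\Delta\le C\lambda A/x$. By \eqref{norm}, it remains to prove
\begin{equation}\label{exc}
 \PP(M_n\ge xV_n,\ \mathcal G^c)\le C\Delta e^{-(1/2+\eta/4)x^2}.
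\end{equation}

Let $K$ count the indices with $|X_i|>1$. Let $M'$ and $V'$ be the analogues of $M_n$ and $V_n$ for $X_i'=X_i\ind_{\{|X_i|\le1\}}$. Then $|\E V'^2-x^2|\le\eta x^2/2$. For $t=800/\eta^2$, the bounds $\PP(|X_i|>1)\le\delta_i$ and $\E X_i'^4\le\delta_i$ give
\[
 \E e^{tK}\le e^{C\Delta},\qquad \E\cosh\{t(V'^2-\E V'^2)\}\le e^{C\Delta}.
\]
As in \citet{LSSX}, we subtract one before applying Markov's inequality, which retains a factor $\Delta$. Outside an event of probability at most $C\Delta e^{C\Delta-2x^2}\le C\Delta e^{-x^2}$, we therefore have
\[
 K\le(\eta x/20)^2,\qquad |V'^2-x^2|\le\eta x^2 .
\]
Suppose these inequalities hold together with the event in \eqref{exc}. Then $V_n^2>(1+\eta)x^2$ and $K\ge1$. By the Cauchy--Schwarz inequality,
\[
 M'\ge(x-\sqrt K)V_n\ge(1+\eta/3)x^2 .
\]
On $\{|X_i|>1\}$, $M'$ is a function of the other variables. Also, $\E e^{X_l'}\le1+v_l/2+C\delta_l$. A union bound over $i$ and \eqref{ville} give
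\[
 \PP\{K\ge1,\ M'\ge(1+\eta/3)x^2\}\le\Delta\exp\{-(1+\eta/3)x^2+T_1/2+C\Delta\}.
\]
For small $c_0$, this proves \eqref{exc}.\qed

\section{Proof of Proposition~\ref{prop:reg}}\label{sec:reg}
We compare $W$ with a walk reflected at random levels. The levels are chosen so that the new walk is rarely close to zero.

\step{Step 1: random levels.}
Let $r_1,\ldots,r_n\ge0$ be independent of each other and of the sample, with
\[
 \PP(r_i\le u)=\frac u{\E(u-X_i)^+}=\frac u{u+\E(X_i-u)^+},\qquad u>0 .
\]
The last expression is a distribution function, and $\PP(r_i>u)\le\E(X_i-u)^+/u$. With $\bar r_i=\min\{r_i,1\}$, integration gives
\begin{equation}\label{rmom}
 \PP(r_i>1)\le\delta_i,\qquad \E\bar r_i^2\le2(v_i+\delta_i),\qquad \E\bar r_i^3\le2\delta_i .
\end{equation}
For intervals of indices, define $Z_\emptyset=0$ and $Z_{[i,i']}=\max\{r_i,X_i+Z_{(i,i']}\}$. In this section, the subscript on $Z$ does not denote a sum. The function $g_I(u)=\E[(u-X_I)^+;Z_I\le u]$ satisfies
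\[
 g_{[i,i']}(u)=\PP(r_i\le u)\,\E g_{(i,i']}(u-X_i).
\]
By induction, $g_I(u)=u^+$ for every interval $I$. Both $(u-X_I)^+$ and $\ind_{\{Z_I\le u\}}$ are nonincreasing in each underlying variable. Harris's inequality shows that they are positively correlated, so
\begin{equation}\label{harris}
 \PP(Z_I\le u)\,\E(X_I)^-\le u,\qquad u>0 .
\end{equation}
A correlation bound of this type for ordinary first-passage times appears in \citet{DSW}.

\step{Step 2: a pathwise bound.}
Define $\bar Z_I$ like $Z_I$, with $\bar r$ in place of $r$, and put $\bar W_i=\bar Z_{(i,n]}$. Then $\bar W_i\ge W_i$, with equality at $i=n$. Call $i$ a \emph{reset} if $\bar W_i+X_i<\bar r_i$, and follow the recursion from $i=n$ downward.

At a reset, $U_i\le|X_i|$ and $\bar W_{i-1}-W_{i-1}\le\bar r_i$. At any other index, the difference $\bar W-W$ decreases by exactly $U_i$. Hence the $U_l$ between a reset $i$ and the next reset sum to at most $\bar r_i$. Before the first reset, they vanish. It follows that
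\begin{equation}\label{path}
 \sum_{i>k}\min\{U_i^2,1\}\le\sum_{i>k}(\bar X_i^2+\bar r_i^2)\ind_{\{\bar W_i<|X_i|+\bar r_i\}} .
\end{equation}

\step{Step 3: expectations.}
Let $I_i=[i,i']$, where $i'$ is the first index with $v_{[i,i']}\ge1$, or $i'=n$ if there is none. Put $t_i=v_{I_i}$, so that $\min\{T_i,1\}\le t_i\le2$. We have $\bar W_i\ge\bar Z_{(i,i']}$. By independence and Lemma~\ref{lem:mom}, the variables outside $I_i$ contribute a factor $\E e^{-\alpha Q_{(m,n]\setminus I_i}}\le Ce^{-T_{m+1}/3}$. In view of \eqref{path}, it suffices to show that $\sum_{i>k}e_i\le C\Theta_k$, where
\[
 e_i=\E\bigl[\bar X_i^2+\bar r_i^2;\ \bar Z_{(i,i']}<|X_i|+\bar r_i\bigr].
\]
Since $e_i\le C(v_i+\delta_i)$, the indices with $T_i\le\eps$ contribute at most $C\Theta_k$. For the other indices, we claim that
\begin{equation}\label{anti}
 \PP(\bar Z_{(i,i']}\le u)\le C\bigl(t_i^{-1/2}\min\{u,1\}+t_i^{-3/2}\delta_{I_i}\bigr),\qquad u>0 .
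\end{equation}
We may assume that $u\le1$ and $\delta_{I_i}\le ct_i^{3/2}$, with $c$ small. Then $v_i\le t_i/2$ by \eqref{basic}. The Berry--Esseen inequality, applied to $X_l\ind_{\{|X_l|\le1\}}$ for $l\in(i,i']$, gives $\E(X_{(i,i']})^-\ge c\sqrt{t_i}$. Also, $\bar Z_{(i,i']}=Z_{(i,i']}$ except with probability at most $\delta_{I_i}$. Thus \eqref{anti} follows from \eqref{harris}.

By \eqref{anti}, \eqref{rmom} and $(\bar X^2+\bar r^2)(\bar X+\bar r)\le2(\bar X^3+\bar r^3)$,
\[
 e_i\le C\bigl(\delta_it_i^{-1/2}+v_i\delta_{I_i}t_i^{-3/2}\bigr).
\]
The first terms sum to at most $C\Theta_k$. In the sum of the second terms, the coefficient of $\delta_l$, $l>k$, is at most
\[
 \sum_{i:\ l\in I_i,\ T_i\ge1}v_i+\sum_{i\le l:\ \eps<T_i<1}v_iT_i^{-3/2}
 \le2+3\max\{\eps,T_l\}^{-1/2}.
\]
For the last sum, bound the term with the smallest $T_i$ by $T_i^{-1/2}$, and compare the rest with $\int t^{-3/2}\,dt$. So the second terms also sum to at most $C\Theta_k$.\qed

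\section{Proof of Proposition~\ref{prop:block}}\label{sec:block}
Fix a block $K=(k,m]$. For the early block $(k_j,k_{j-1}]$, take $s=15j/x^2$. For a late block, take $j=j_0$ and $s=0$. Put
\[
 H=[1,k],\qquad T=T_{k+1},\qquad \tau=2^{-j/2}x .
\]
Since $(1+s)e^{sh}\le(1+15j)e^{15c_1j}$, we can fix $c_1$ so that every factor $\Gamma$ below is at most $C2^{j/2}$. No constant in Steps~1--3 depends on $j_0$. Fix $j_0\ge4$ large, and then take $c_0$ small. As $2^j\le2\lambda^{-1/4}$, we obtain
\begin{equation}\label{small}
 \Gamma\tau^2\le x^2/100,\qquad \Gamma\Delta\le\tau^2/100,\qquad s\Delta^{1/3}\le1 .
\end{equation}
Let $\hP$ have density proportional to $\exp\{\theta L_H-\alpha Q_{(k,n]}\}$. The observations remain independent under $\hP$. Write
\[
 \Omega=\varphi_H(\theta)\exp\{-\theta a+s\eta x^2-T/3+\Gamma(v_K+\delta_K)\}.
\]

\step{Step 1: smoothing by the first $k$ observations.}
By \eqref{maxv}, we can split $H$ into $H_1$ and $H_2$ with $v_{H_1},v_{H_2}\ge\tau^2/3$. By Lemma~\ref{lem:mom} and \eqref{small}, each of $L_H$, $L_{H_1}$ and $L_{H_2}$ has variance at least $\tau^2/4$ under $\hP$. Each has Berry--Esseen error at most $\Gamma\Delta/\tau^3$.

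Let $f$ be the normal density with the mean and variance of $L_H$ under $\hP$, and define
\[
 G(z)=\varphi_H(\theta)\int_{a-z}^\infty e^{-\theta u}f(u)\,du .
\]
The function $u\mapsto e^{-\theta(u-y)}\ind_{\{u\ge y\}}$ has total variation two. Changing measure therefore gives
\begin{equation}\label{Gapprox}
 |\PP(L_H\ge y)-G(a-y)|\le\varphi_H(\theta)e^{-\theta y}\,\Gamma\Delta/\tau^3 .
\end{equation}
Since $G'(z)=\varphi_H(\theta)e^{\theta(z-a)}f(a-z)$ and $|f^{(r)}|\le C\tau^{-1-r}$ for $r\le2$,
\begin{equation}\label{Gder}
 |G^{(r)}(z)|\le\Gamma2^{2j}x^{-1}\varphi_H(\theta)e^{\theta(z-a)},\qquad 0\le r\le3 .
\end{equation}
The smoothed version of $p_i$ is
\[
 \widetilde p_i=\sum_\pm\E\,G\bigl(X_{(k,i]}\pm W_i-Q_{(k,n]}\bigr),\qquad k\le i\le m .
\]

\step{Step 2: Taylor expansion.}
Fix $i\in K$ and put $F(z)=\E G(L_{(k,i)}+z)$. By \eqref{Gder} and Lemma~\ref{lem:mom}, $|F^{(r)}(z)|\le\Pi e^{\theta z}$ for $r\le3$, where
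\[
 \Pi=\Gamma2^{2j}x^{-1}\varphi_H(\theta)\exp\{-\theta a+\Gamma(v_K+\delta_K)\}.
\]
With $z=-Q_{[i,n]}$, we have
\[
 \widetilde p_{i-1}=\sum_\pm\E F\bigl(z\pm(W_i+X_i)^+\bigr),\qquad \widetilde p_i=\sum_\pm\E F(z\pm W_i+X_i).
\]
Checking the two signs of $W_i+X_i$ gives the identity
\begin{equation}\label{key}
\begin{split}
 \widetilde p_{i-1}-\widetilde p_i={}&\E[2F(z)-F(z+U_i)-F(z-U_i)]\\
 &+\E[F(z-W_i-X_i)-F(z-W_i+X_i)].
\end{split}
\end{equation}
Since $U_i\le|X_i|$, the first integrand is bounded in absolute value by
\[
 \Pi U_i^2e^{\theta(|X_i|-Q_i)}e^{-\theta Q_{(i,n]}}\le\Gamma\Pi\min\{U_i^2,1\}\,e^{-\alpha Q_{(m,n]}} .
\]
For the second, put $z_0=-Q_{(i,n]}-W_i$. This variable is independent of $X_i$, so $\E[X_iF'(z_0)]=0$. Moreover,
\[
 |F(z_0-Q_i-X_i)-F(z_0-Q_i+X_i)+2X_iF'(z_0)|\le\Gamma\Pi e^{\theta z_0}\min\{|X_i|^3,|X_i|\}.
\]
For $|X_i|\le1$, this follows from Taylor's formula at $z_0-Q_i$ and $Q_i\le CX_i^2$. For $|X_i|>1$, bound the three terms separately. Also, $\E e^{\theta z_0}\le e^{-T_{m+1}/3}$. Summing \eqref{key} over $K$ and applying Proposition~\ref{prop:reg}, we obtain
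\begin{equation}\label{smoothpart}
 |\widetilde p_k-\widetilde p_m|\le\Gamma2^{2j}x^{-1}\Omega\,\Theta_k .
\end{equation}

\step{Step 3: the smoothing error.}
Let $\mathcal F=\sigma(X_{k+1},\ldots,X_n)$ and $D=\max_{k\le i\le m}X_{(k,i]}$. Put
\[
 e(w)=\PP(S_k+w\ge\ell\mid\mathcal F)-G(w-Q_{(k,n]}).
\]
Then
\begin{equation}\label{four}
 (p_k-p_m)-(\widetilde p_k-\widetilde p_m)=\E\bigl[e(W_k)-e(X_K+W_m)+e(-W_k)-e(X_K-W_m)\bigr].
\end{equation}
We have $W_k=\max\{D,X_K+W_m\}$. So either the first two terms cancel, or both of their arguments are at most $D$. The last two arguments are always at most $D$. It is therefore enough to bound $|e(w)|$ for $w\le D$.

Put $y=a+Q_{(k,n]}-w$. Then $\{S_k+w\ge\ell\}=\{L_H\ge y-N\}$. The part $\{L_H\ge y\}$ is handled by \eqref{Gapprox}. For the remaining window, write $Q-a=Z_1+Z_2$, where $Z_1=Q_{H_1}-\hE Q_{H_1}$. Thus $Z_2$ does not depend on the observations in $H_1$, and its mean is $\mu=\hE Q-a$. Since $(\sqrt Q-\sqrt a)^2\le(Q-a)^2/a$,
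\[
 N\le\max\{\nu(Z_1),\nu(Z_2)\},\qquad \nu(z):=\min\{4z^2/a,\eta x^2\}.
\]
Change measure on $H$. For the window of length $\nu(Z_1)$, integrate first over $H_2$. For the window of length $\nu(Z_2)$, integrate first over $H_1$. The Berry--Esseen bounds of Step~1 give
\[
 \PP(y-N\le L_H<y\mid\mathcal F)\le\varphi_H(\theta)e^{-\theta y+s\eta x^2}
 \sum_{r=1}^2\hE\Bigl[e^{\alpha\nu(Z_r)}\Bigl(\frac{C\nu(Z_r)}\tau+\frac{\Gamma\Delta}{\tau^3}\Bigr)\Bigm|\mathcal F\Bigr].
\]
For $w\le D$, we have $e^{-\theta y}\le e^{-\theta a}\Psi e^{-\alpha Q_{(k,n]}}$, where $\Psi=e^{\theta D-sQ_K}$. Put $\Xi_r=\Psi e^{\alpha\nu(Z_r)}$. Since $\E e^{-\alpha Q_{(k,n]}}\le e^{-T/3}$, the absolute value of \eqref{four} is at most
\begin{equation}\label{err}
 \Gamma2^{2j}x^{-3}\varphi_H(\theta)e^{-\theta a+s\eta x^2-T/3}\sum_{r=1}^2\hE[(Z_r^2+\Delta)\Xi_r].
\end{equation}

We next bound $\Xi_r$; all norms refer to $\hP$. We have $\Psi\le\max_{k\le i\le m}\prod_{k<l\le i}e^{\theta X_l-sQ_l}$. Apply \eqref{ville} to the fifth powers and use Lemma~\ref{lem:mom}(b). This gives
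\begin{equation}\label{psi}
 \|\Psi\|_4\le C\exp\{\Gamma(v_K+\delta_K)\}.
\end{equation}
We claim that $\|e^{\alpha\nu(Z_r)}\|_4\le C\Upsilon$, where
\[
 \Upsilon=e^{2\eta x^2}\ \text{ for an early block},\qquad \Upsilon=e^{C\mu^2/x^2}\ \text{ for a late block}.
\]
The first case is immediate. In the second, put $\zeta_i=Q_i-\hE Q_i$. Lemma~\ref{lem:mom}(c) gives $\hE e^{t\zeta_i}\le e^{Ct^2\delta_i}$ for $|t|\le1/4$. For any index set $I$ and $0<u<\eta x^2$, Chernoff's inequality with $t=40\sqrt{u/a}\le1/4$ yields
\[
 \hP\{\nu(\zeta_I)>u\}\le2\exp\{-20u+C\lambda u\}\le2e^{-10u}.
\]
Hence $\hE e^{9\nu(\zeta_I)}\le C$. The claim follows from $\nu(\mu+z)\le8\mu^2/a+2\nu(z)$.

Thus $\|\Xi_r\|_2\le C\Upsilon\exp\{\Gamma(v_K+\delta_K)\}$. The same bound holds for the variable $\Xi_r^{(i)}$ obtained from $\Xi_r$ by setting $X_i=0$. Indeed, this removes one factor from the products above and, for a late block, shifts the mean of $Z_r$ by at most $C$. Since $\alpha\nu$ has Lipschitz constant at most $1/2$,
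\begin{equation}\label{delete}
 \Xi_r\le e^{sh}e^{\alpha|X_i|+Q_i/2}\,\Xi_r^{(i)} .
\end{equation}
For $I=H_1$ or its complement, according as $r=1$ or $2$,
\[
 Z_r^2\le2\mu^2+4\sum_i\{Q_i^2+(\hE Q_i)^2\}+2\Bigl|\sum_{i,l\in I,\ i\ne l}\zeta_i\zeta_l\Bigr| .
\]
The last sum has $L^2$ norm at most $2\sum_i\hE Q_i^2\le\Gamma\Delta$, so we apply the Cauchy--Schwarz inequality to it. For the terms $Q_i^2$, use \eqref{delete}, independence and Lemma~\ref{lem:mom}(c). We obtain
\[
 \hE[(Z_r^2+\Delta)\Xi_r]\le\Gamma(\Delta+\mu^2)\Upsilon\exp\{\Gamma(v_K+\delta_K)\}.
\]
Together with \eqref{smoothpart} and \eqref{err}, this proves
\begin{equation}\label{blockbound}
 |p_k-p_m|\le\Gamma2^{2j}x^{-1}\Omega\Upsilon\,(\Theta_k+\lambda+\mu^2/x^2).
\end{equation}

\step{Step 4: conclusion.}
Recall that $\mu=\sum_i(\hE Q_i-\tE Q_i)$. Each term is $O(\Gamma\delta_i)$ by Lemma~\ref{lem:mom}(c).

For a late block, the terms with $i\in H$ vanish. Hence $|\mu|\le C\delta_{(k,n]}$ and $\mu^2/x^2\le Cc_0(1+T)\lambda$. By \eqref{norm}, \eqref{hyp} and $v_K\le2$,
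\[
 \Omega\Upsilon\le CAe^{-T/3+Cc_0T}.
\]
Since $\Gamma2^{2j}$ is now a constant, \eqref{blockbound} gives (i) for small $c_0$.

For an early block, \eqref{small} gives $|\mu|\le\Gamma\Delta\le x^2$. So $\mu^2/x^2\le\Gamma\Delta\le\Gamma\Theta_0$. Moreover, $T\ge0.9x^2$, $v_{[1,m]}\le2\tau^2$ and $s(a-\eta x^2)\ge5j$. Lemma~\ref{lem:mom}, \eqref{norm} and \eqref{small} yield
\begin{equation}\label{early}
 \Omega\Upsilon\le CA\exp\{(Cc_0+2\eta-0.3)x^2+\Gamma(2\tau^2+\Delta)-5j\}\le CAe^{-x^2/4-5j}.
\end{equation}
As $\Gamma2^{2j}\le Ce^{4j}$, \eqref{blockbound} gives (ii).

For (iii), take $k=0$, $m=k_J$, $j=J$ and $s=15J/x^2$, so that $H$ is empty. The observation after \eqref{four} gives $|p_0-p_m|\le2\PP(D\ge\ell)$. The bounds \eqref{psi} and \eqref{early} still apply. Therefore
\[
 \PP(D\ge\ell)\le\E e^{\theta(D-\ell)}\le e^{-\theta a+\theta\eta x^2-T/3}\,\hE\Psi\le CAe^{-x^2/4-5J}.
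\]
Since $e^{-5J}\le2^{-4J}\le\lambda$, this proves (iii).\qed

\end{document}
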